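\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\fin}[1]{[#1]^{<\om}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\set}[2]{\{#1 \mid #2\}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ZFC}{\ensuremath{\mathbf{ZFC}}}
\newcommand{\CH}{\ensuremath{\mathbf{CH}}}
\newcommand{\TC}{\ensuremath{\mathbf{TC}}}
\newcommand{\PSP}{\ensuremath{\mathbf{PSP}}}
\newcommand{\OCA}{\ensuremath{\mathbf{OCA}}}
\newcommand{\MA}{\ensuremath{\mathbf{MA}_{\aleph_1}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
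\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A fifth Tukey type of weakly compact sets]{A fifth Tukey type of weakly compact sets in separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{weakly compact sets, Tukey reduction, coanalytic sets, analytic determinacy, Tsirelson-like spaces, open graphs.}
\subjclass[2020]{46B50, 03E15, 03E35, 03E60}

\begin{abstract}
Avil\'es, Plebanek and Rodr\'{\i}guez proved from analytic determinacy that the lattice of weakly compact subsets of the unit ball of a separable Banach space has one of four Tukey types, and asked whether this can consistently fail. We show that their classification is independent of ZFC. When the Continuum Hypothesis fails, it is equivalent to the perfect set property for coanalytic sets. The obstruction is a fifth type, which completes the list under the Open Coloring Axiom and Martin's Axiom. The proofs rest on the fact that weak compactness is a coanalytic property.
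\end{abstract}

\maketitle

\subsection*{Introduction.} A mapping $f: P \to Q$ between directed sets is a \emph{Tukey map} if the preimage of every bounded set is bounded. We write $P \leq_T Q$ if such a map exists, and $P \equiv_T Q$ if $P \leq_T Q$ and $Q \leq_T P$. The \emph{Tukey type} of $P$ is its $\equiv_T$-class. For a topological space $E$ we denote by $\K(E)$ the family of its compact subsets, ordered by inclusion. All Banach spaces are real, and $\K(B_X)$ always refers to the weak topology of the closed unit ball $B_X$.

The type of $\K(B_X)$ measures how hard it is to exhaust the weakly compact sets of $X$. For $\ell_2$, $\ell_1$, $c_0$ and $C[0,1]$ one obtains respectively the one-point order $1$, the pointwise order $\om^\om$, the lattice $\K(\Q)$, and the lattice $\fin{\cont}$ of finite subsets of the continuum. The main theorem of \cite{APR} says that under a strong hypothesis there are no other types.

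\begin{theorem}[Avil\'es, Plebanek, Rodr\'{\i}guez]
\label{theorem APR}
Analytic determinacy implies the following statement.

\smallskip
\noindent \textup{(\TC)} For every separable Banach space $X$ the lattice $\K(B_X)$ is Tukey equivalent to one of $1$, $\om^\om$, $\K(\Q)$, $\fin{\cont}$.
\end{theorem}

The same article proves the classification in \ZFC\ for spaces which do not contain $\ell_1$, and asks whether it is consistent that some separable space has a different type. To our knowledge the question has remained open. Our aim is to answer it and to determine how much of the determinacy hypothesis is needed.

The answer is affirmative, and the new type is that of $\F_{\om_1}$, where
\[
\F_\kappa = (\fin{\kappa})^\om
\]
is ordered by coordinatewise inclusion. Let \PSP\ be the statement that every uncountable coanalytic set of reals has a perfect subset. We show that \PSP\ suffices for \TC, and that if \PSP\ fails then $\K(B_X) \equiv_T \F_{\om_1}$ for some space $X$ with an unconditional basis. In \ZFC\ every type other than $\fin{\cont}$ lies below $\F_{\om_1}$, and under the Open Coloring Axiom and Martin's Axiom there are at most five types, cf.\ Theorem \ref{theorem main}. It follows that \TC\ is independent of \ZFC, and that neither direction of this independence needs large cardinals, cf.\ Corollary \ref{corollary main}.

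The method comes from Gregoriades \cite{Gr}. He shows that weak compactness in a separable Banach space is a $\boldsymbol{\Pi}^1_1$ property, and then lets the structure theory of $\boldsymbol{\Pi}^1_1$ sets do the work of a stronger axiom.\footnote{In \cite{Gr} the axiom is the Axiom of Choice and the substitute is Kond\^o's uniformization theorem. That article also explains how a cruder estimate of the complexity would have called for a determinacy hypothesis.} The last pages of \cite{Gr} express weak compactness as the well-foundedness of a tree. We use this description in two directions. For the upper bounds we apply to it the decomposition of a coanalytic set into $\aleph_1$ Borel sets and the Shoenfield tree. For the counterexample we start with a family of trees indexed by $2^\om$, and build a space in which the well-founded trees mark the only non-trivial weakly compact sets.

Several ingredients are borrowed. The passage from $\K(B_X)$ to an ideal on $\om$, and the treatment of the countably separated case, follow \cite{APR}. The idea of using a coanalytic set of cardinality $\aleph_1$ also appears there, for the ideal of weakly null subsequences of an unconditional basis. The difficulty for $\K(B_X)$ is that block sequences create further weakly compact sets. We control them with the Tsirelson-like norms of Argyros and Deliyanni \cite{AD}. It was Kurka \cite{Ku} who saw that these norms can be used to code non-Borel sets. The relation between separation of ideals and open graphs is due to Todorcevic \cite{To1,To2}.

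Our counterexample needs the failure of the Continuum Hypothesis (\CH), and we leave the following open.

\begin{question}
Does \TC\ hold in the constructible universe? Is it provable in \ZFC\ that there are no types besides those in \TC\ and $\F_{\om_1}$?
\end{question}

We next collect the notions and the known results that will be used.

\begin{definition}
A family $(p_\xi)_{\xi<\kappa}$ in a directed set $P$ is \emph{strongly unbounded} if every element of $P$ lies above $p_\xi$ for only finitely many $\xi$.

A graph on a separable metrizable space $V$ is \emph{open} if its edge relation is an open subset of $V \times V$. A \emph{clique} is a set any two distinct points of which are joined. The graph is \emph{countably chromatic} if $V$ is a countable union of sets which contain no edge. The \emph{Open Coloring Axiom} \OCA\ states that every open graph on a separable metrizable space is countably chromatic or has an uncountable clique.
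\end{definition}

The following facts are elementary. If there is a monotone map from $Q$ onto a cofinal subset of $P$, then $P \leq_T Q$. If $P \leq_T Q$ then $P^\om \leq_T Q^\om$. For infinite $\kappa$, every directed set of cardinality at most $\kappa$ is $\leq_T \fin{\kappa}$, while $\fin{\kappa} \leq_T P$ exactly when $P$ has a strongly unbounded family of size $\kappa$. In particular $\K(B_X) \leq_T \fin{\cont}$ for all separable $X$.

\begin{lemma}
\label{lemma new type}
If \CH\ fails, then $\F_{\om_1}$ is not Tukey equivalent to any of $1$, $\om^\om$, $\K(\Q)$, $\fin{\cont}$.
\end{lemma}

\begin{proof}
Give $\om^\om$ and $\F_{\om_1}$ the product of the discrete topologies, and $\K(\Q)$ the Vietoris topology. In each of these metrizable spaces a convergent sequence is bounded in the order. Hence a strongly unbounded family has size at most the weight of the space. So $1$, $\om^\om$ and $\K(\Q)$ have no such family of size $\aleph_1$, and $\F_{\om_1}$ has none of size $\aleph_2$. On the other hand $\fin{\om_1} \leq_T \F_{\om_1}$.
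\end{proof}

\begin{theorem}[Fremlin \cite{Fr}]
\label{theorem Fremlin}
If $E \subseteq 2^\om$ is coanalytic, then $\K(E)$ is Tukey equivalent to one of $1$, $\om$, $\om^\om$, $\K(\Q)$.
\end{theorem}

\begin{theorem}[Feng \cite{Fe}]
\label{theorem Feng}
An open graph on an analytic set $V \subseteq 2^\om$ is countably chromatic or has a clique which is a perfect subset of $2^\om$. Under \PSP\ the same is true for coanalytic $V$.
\end{theorem}

We also need three classical facts, cf.\ \cite{Ke} and Chapter 25 of \cite{Je}. Every coanalytic set is the union of $\aleph_1$ Borel sets. Every coanalytic subset of a Polish space $Z$ is the projection of a closed subset of $Z \times \om_1^\om$, where $\om_1$ is discrete (Shoenfield). Finally, \PSP\ holds exactly when $\om_1^{L[a]} < \om_1$ for all reals $a$. By the first fact, an uncountable coanalytic set without a perfect subset has cardinality $\aleph_1$.

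\subsection*{The ideal of relatively weakly compact sets.} Fix a separable Banach space $X$ and a sequence $(d_n)_{n \in \om}$ in $B_X$, every tail of which is norm dense in $B_X$. Put
\[
\J = \set{A \subseteq \om}{\set{d_n}{n \in A} \text{ is relatively weakly compact}}.
\]
We identify subsets of $\om$ with points of $2^\om$.

\begin{lemma}
\label{lemma ideal}
We have $\J \equiv_T \K(B_X) \equiv_T \K(B_X)^\om$. If $X$ is not reflexive, then $\om^\om \leq_T \K(B_X)$.
\end{lemma}

\begin{proof}
For $A \in \J$ let $L_A$ be the weak closure of $\set{d_n}{n \in A}$. If $L_A \subseteq L \in \K(B_X)$ then $A \subseteq \set{n}{d_n \in L} \in \J$, so $A \mapsto L_A$ is a Tukey map. It is also monotone, and we check that its range is cofinal. Given a non-empty $L \in \K(B_X)$, take a sequence $(x_k)$ in $L$ with all tails norm dense in $L$, and $n_0<n_1<\dots$ with $\norm{d_{n_k}-x_k}<2^{-k}$. Then $A=\set{n_k}{k \in \om}$ belongs to $\J$ by the Eberlein--\v{S}mulian Theorem, and $L \subseteq L_A$.

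Send $(L_m) \in \K(B_X)^\om$ to the weakly compact set $\{0\} \cup \bigcup_m 2^{-m}L_m$. If this set is contained in $L$, then $L_m \subseteq B_X \cap 2^m L$ for all $m$. Thus $\K(B_X)^\om \leq_T \K(B_X)$, and the reverse reduction is trivial.

If $X$ is not reflexive, a sequence in $B_X$ without weak cluster points shows that $\om \leq_T \K(B_X)$. Now take countable powers.
\end{proof}

For $m \in \om$ let $\I_m$ consist of all $B \subseteq \om$ such that, for every $k$,
\[
\norm{u-v} \geq 2^{-m} \quad \text{if } u \in \conv\set{d_n}{n \in B,\, n<k}, \ v \in \conv\set{d_n}{n \in B,\, n \geq k}.
\]
A set belongs to $\I_m$ exactly when all its finite subsets do. So $\I_m$ is compact and closed under subsets. Put $\I=\bigcup_m \I_m$.

The next lemma is the form of the computation in \cite{Gr} that we need. We use the criterion of James \cite{Ja} in place of basic sequences. The lemma says that $A \in \J$ exactly when, for each $m$, the tree of finite subsets of $A$ which lie in $\I_m$ is well-founded.

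\begin{lemma}
\label{lemma coanalytic}
A set $A \subseteq \om$ belongs to $\J$ if and only if $A \cap B$ is finite for every $B \in \I$. In particular $\J$ is coanalytic.
\end{lemma}

\begin{proof}
Let $B \in \I_m$ be infinite. A weak cluster point of $(d_n)_{n \in B}$ would lie in the norm-closed convex hull of every tail, by Mazur's Theorem. Approximating it twice, with the second convex combination supported beyond the first, would contradict the definition of $\I_m$. So $B \notin \J$, and one implication follows.

Suppose that $A \notin \J$. Then $(d_n)_{n \in A}$ has a weak$^*$ cluster point $x^{**} \in X^{**}$ whose distance from $X$ exceeds some $2^{-m}$. We choose $f_k \in B_{X^*}$ and increasing $n_k \in A$ by recursion. First take $f_k$ vanishing on $d_{n_0},\dots,d_{n_{k-1}}$ with $x^{**}(f_k)>2^{-m}$. Then take $n_k$ with $f_i(d_{n_k})>2^{-m}$ for all $i \leq k$. The functionals $f_k$ witness that $\set{n_k}{k \in \om} \in \I_m$.
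\end{proof}

A family $\ca{H} \subseteq \J$ is \emph{countably separated} if there is a countable family $\ca{D}$ of subsets of $\om$ with the following property: for all $A \in \ca{H}$ and $B \in \I$ there is $D \in \ca{D}$ such that $A \subseteq D$ and $B \cap D$ is finite.

\begin{lemma}[cf.\ \cite{APR}]
\label{lemma separated}
If $\J$ is countably separated, then $\K(B_X)$ is Tukey equivalent to one of $1$, $\om^\om$, $\K(\Q)$.
\end{lemma}

\begin{proof}
Let $\set{D_k}{k \in \om}$ be a separating family which contains all singletons. Define $\pi: \om \to 2^\om$ by $\pi(n)(k)=1 \iff n \in D_k$. Then $\pi$ is injective, and each $\pi(n)$ is isolated in $Z=\overline{\pi[\om]}$. Let $E$ be the set of those $z \in Z$ which are not of the form $\lim_{n \in B}\pi(n)$ for an infinite $B \in \I$. The set $E$ is coanalytic and contains $\pi[\om]$. We claim that
\[
A \in \J \iff \overline{\pi[A]} \subseteq E.
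\]
If $A \notin \J$, then $A$ contains an infinite $B \in \I$, and after shrinking $B$ we may assume that $\pi$ converges along it. The limit lies in $\overline{\pi[A]} \setminus E$. Conversely let $A \in \J$ and $z=\lim_{n \in B}\pi(n)$ with $B \in \I$ infinite. Choose $k$ such that $A \subseteq D_k$ and $B \cap D_k$ is finite. Then $z(k)=0$, while the $k$-th coordinate equals $1$ on $\overline{\pi[A]}$. This proves the claim.

Hence $A \mapsto \overline{\pi[A]}$ is a monotone Tukey map from $\J$ to $\K(E)$. Given a non-empty $L \in \K(E)$, take $(z_k)$ in $L$ with all tails dense in $L$, and $n_k$ with $\pi(n_k) \res k = z_k \res k$. For $A=\set{n_k}{k \in \om}$ we have $\overline{\pi[A]}=\pi[A] \cup L \subseteq E$. So the range is cofinal and $\J \equiv_T \K(E)$. Now apply Theorem \ref{theorem Fremlin}. The type $\om$ is excluded by Lemma \ref{lemma ideal}.
\end{proof}

\subsection*{The main result.} Everything below is proved in \ZFC, with additional hypotheses stated where they are used.

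\begin{theorem}
\label{theorem main}
\mbox{}
\begin{enumerate}
\item If \PSP\ fails, there is a Banach space $X$ with an unconditional basis such that $\K(B_X) \equiv_T \F_{\om_1}$.
\item For every separable Banach space $X$, either $\K(B_X) \equiv_T \fin{\cont}$ or $\K(B_X) \leq_T \F_{\om_1}$.
\item \PSP\ implies \TC.
\item Assume \OCA\ and \MA. Then for every separable Banach space $X$ the lattice $\K(B_X)$ is Tukey equivalent to one of
\[
1, \qquad \om^\om, \qquad \K(\Q), \qquad \F_{\om_1}, \qquad \fin{\cont}.
\]
\end{enumerate}
\end{theorem}

The first assertion is a special case of the following lemma, to which we turn first.

\begin{lemma}
\label{lemma realization}
Let $C \subseteq 2^\om$ be an infinite coanalytic set without a perfect subset, and let $\kappa=|C|$. There is a Banach space $X_C$ with an unconditional basis such that $\K(B_{X_C}) \equiv_T \F_\kappa$.
\end{lemma}

Fix such a set $C$, and a tree $T$ on $2 \times \om$ with
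\[
b \notin C \iff (\exists y \in \om^\om)(\forall k)[(b \res k, y \res k) \in T].
\]
We call such a $y$ a \emph{witness} for $b$. Put $\N=\{1,2,\dots\}$. For $b \in 2^\om$, a finite set $\{m_0<\dots<m_{k-1}\} \subseteq \N$ is \emph{$b$-admissible} if either $k \leq 3$, or there is $y \in \om^k$ with $(b \res k,y) \in T$ and $y(i) \leq m_i$ for all $i<k$. Admissibility is preserved when we pass to a subset or move the elements to the right. By K\"onig's Lemma, if $c \in C$ then no infinite set has all its finite subsets $c$-admissible.

Let $W_b \subseteq c_{00}(\N)$ be the least set which contains $0$ and all $\pm e_n^*$, and which has the following closure property. If $f_0,\dots,f_{k-1} \in W_b$ are non-zero, have successive supports, and the minima of these supports form a $b$-admissible set, then $\frac12(f_0+\dots+f_{k-1}) \in W_b$. Define
\[
\norm{u}_b=\sup\set{f(u)}{f \in W_b} \qquad (u \in c_{00}(\N)),
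\]
and let $Y_b$ be the completion. For $E \subseteq \N$ we write $Eu$ for the restriction of $u$ to $E$. Parts (a), (c) and (d) below are standard for spaces of this kind, cf.\ \cite{AD}.

\begin{lemma}
\label{lemma branches}
\mbox{}
\begin{enumerate}
\item[(a)] The unit vectors form a normalized $1$-unconditional basis of $Y_b$.
\item[(b)] If $u$ is supported in $[1,n]$ and $b \res n=b' \res n$, then $\norm{u}_b=\norm{u}_{b'}$.
\item[(c)] If $E_0<\dots<E_{k-1}$ are finite intervals whose minima form a $b$-admissible set, then $\sum_{i<k}\norm{E_iu}_b \leq 2\norm{u}_b$.
\item[(d)] If $c \in C$, then $Y_c$ is reflexive.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on its construction, $W_b$ is closed under changes of signs and under restrictions, and its members have entries in $[-1,1]$. This gives (a). An admissible subset of $[1,n]$ has at most $n$ elements. So the members of $W_b$ supported in $[1,n]$ depend only on $b \res n$, and (b) follows. For (c) take $f_i \in W_b$ supported in $E_i$, discard those which are zero, and note that half the sum of the others is in $W_b$.

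We prove (d). By (c), a sum of $3^r$ successive vectors of norm at least $\delta$ has norm at least $(3/2)^r\delta$. Hence the basis is boundedly complete, and it remains to show that it is shrinking.

Let $\overline{W}$ be the pointwise closure of $W_c$. We claim that every $f \in \overline{W}$ agrees on a tail of $\N$ with $g/2$ for some $g \in \overline{W}$. If $f$ has finite support take $g=0$. Otherwise $f=\lim_j f^j$, where $f^j=\frac12\sum_i f^j_i$ is formed by the closure rule. Let $M_j$ be the set of minima of the supports of the $f^j_i$. Passing to a subsequence, assume that $M_j$ converges pointwise to a set $M$. All finite subsets of $M$ are $c$-admissible, so $M$ is finite, and it is non-empty since $f \neq 0$. For large $j$ the set $M$ is an initial segment of $M_j$, and the next element of $M_j$, if there is one, tends to infinity. Put $i=|M|-1$ and let $g$ be a cluster point of $(f^j_i)_j$. Then $f=g/2$ on $[\max M,\infty)$, as claimed.

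By iteration, for every $r$ a tail of $f$ agrees with a member of $2^{-r}\overline{W}$. Thus $f(u_k) \to 0$ for every bounded block sequence $(u_k)$ and every $f \in \overline{W}$. Since $Y_c$ embeds isometrically in $C(\overline{W})$, dominated convergence shows that $(u_k)$ is weakly null. So the basis is shrinking.
\end{proof}

We now glue the spaces $Y_b$ along the binary tree. Let $\Lambda$ be the set of non-empty finite binary sequences. The \emph{level} of $s \in \Lambda$ is its length, and $[s] \subseteq 2^\om$ is the cylinder it determines. We identify $b \in 2^\om$ with the \emph{branch} $\set{b \res n}{n \in \N} \subseteq \Lambda$. For $u \in c_{00}(\N)$ put $\iota_bu=\sum_n u(n)e_{b \res n}$. The space $X_C$ is the completion of $c_{00}(\Lambda)$ under
\[
\norm{x}=\inf\Big\{\sum_{j=1}^r\norm{u_j}_{b_j} \ \Big|\ x=\sum_{j=1}^r \iota_{b_j}u_j\Big\}.
\]
The norm of a function $f:\Lambda \to \R$, viewed as a functional, is
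\begin{equation}
\label{equation dual}
\norm{f}=\sup\set{|f(\iota_bu)|}{b \in 2^\om,\ u \in c_{00}(\N),\ \norm{u}_b \leq 1}.
\end{equation}
It follows that $(e_s)_{s \in \Lambda}$ is a normalized $1$-unconditional basis. We denote by $P_S$ the coordinate projection onto $S \subseteq \Lambda$.

For any $b$ and $c$ we have $P_c\iota_bu=\iota_cv$, where $v$ is the restriction of $u$ to the levels at which $b$ and $c$ agree. By Lemma \ref{lemma branches}, $\norm{v}_c \leq \norm{u}_b$. Hence $\iota_c$ extends to an isometry of $Y_c$ onto $P_c[X_C]$.

Suppose that no branch meets two of the sets $S_j \subseteq \Lambda$. If $f_j$ is supported in $S_j$ and $\norm{f_j} \leq 1$, then by \eqref{equation dual} the pointwise sum of the $f_j$ has norm at most $1$. For finitely many such sets we therefore have
\begin{equation}
\label{equation additive}
\norm{P_{S_1 \cup \dots \cup S_r}x}=\norm{P_{S_1}x}+\dots+\norm{P_{S_r}x}.
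\end{equation}

The next lemma is the central step. It says that far up the tree, a weakly compact set can have mass only on the branches in $C$.

\begin{lemma}
\label{lemma concentration}
Let $(x_k)$ be a sequence in a weakly compact subset of $X_C$. Let $S_k \subseteq \Lambda$ be sets whose least levels tend to infinity, and put $z_k=P_{S_k}x_k$. If $\norm{P_cz_k} \to 0$ for every $c \in C$, then $\norm{z_k} \to 0$.
\end{lemma}

\begin{proof}
Suppose not. After passing to a subsequence and shrinking the sets $S_k$, we may assume that $\norm{z_k}>\ep>0$ and that the levels of $S_k$ lie in a finite interval $E_k$, where $E_0<E_1<\dots$.

The sequence $(z_k)$ is weakly null. Indeed, for $f \in X_C^*$ the operator $x \mapsto (f(s)x(s))_s$ maps $X_C$ boundedly into $\ell_1(\Lambda)$. By the Schur property the images of the $x_k$ form a relatively norm compact set, so their tails are uniformly small and $f(z_k) \to 0$. We will reach a contradiction by finding $f \in X_C^*$ which stays away from $0$ on a subsequence of $(z_k)$.

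For a clopen $U \subseteq 2^\om$ put $\Lambda_U=\set{s \in \Lambda}{[s] \subseteq U}$. Let $\mu_k$ be a measure on $2^\om$ which gives mass $\norm{P_{\Lambda_{[t]}}z_k}$ to $[t]$ for each $t$ of length $\min E_k$. By \eqref{equation additive}, for each clopen $U$ we have $\mu_k(U)=\norm{P_{\Lambda_U}z_k}$ for all large $k$. Passing to a subsequence, we obtain a finite Borel measure $\mu$ such that $\mu(2^\om) \geq \ep$ and
\begin{equation}
\label{equation measure}
\mu(U)=\lim_k\norm{P_{\Lambda_U}z_k} \qquad \text{for all clopen } U.
\end{equation}

\emph{Case 1: $\mu(\{c\})=\delta>0$ for some $c \in C$.} Put $r_0=1$. Given $r_j$, let $U_j=[c \res r_j]$. By \eqref{equation measure} and the hypothesis we can choose $k_j$ with
\[
\min E_{k_j}>r_j, \qquad \norm{P_{\Lambda_{U_j}}z_{k_j}}>3\delta/4, \qquad \norm{P_cz_{k_j}}<\delta/4.
\]
Put $r_{j+1}=\max E_{k_j}$ and $R_j=(S_{k_j} \cap \Lambda_{U_j}) \setminus c$. Then $\norm{P_{R_j}z_{k_j}}>\delta/2$, so there is $f_j$ supported in $R_j$ with $\norm{f_j} \leq 1$ and $f_j(z_{k_j})>\delta/2$.

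A branch $b$ which meets $R_j$ satisfies $b \res r_j=c \res r_j$ and $b \res r_{j+1} \neq c \res r_{j+1}$. Hence no branch meets two of the sets $R_j$, and $f=\sum_j f_j$ has norm at most $1$. But $f(z_{k_j})>\delta/2$ for all $j$, a contradiction.

\emph{Case 2: $\mu$ has no atom in $C$.} The set $C$ is $\mu$-measurable and all its compact subsets are countable. So $\mu(C)=0$ and $\mu(2^\om \setminus C)>0$. By the Jankov--von Neumann Theorem there is a $\mu$-measurable choice of a witness for each $b \notin C$. By Lusin's Theorem this choice is continuous on a compact set $H \subseteq 2^\om \setminus C$ with $\mu(H)=\delta>0$. Thus there is $h \in \om^\om$ such that every $b \in H$ has a witness $y \leq h$.

Let $U_j$ be the union of the cylinders of length $j+1$ which meet $H$. Since $\mu(U_j) \geq \delta$, we can choose $k_0<k_1<\dots$ with
\[
\min E_{k_j} \geq h(j), \qquad \norm{P_{\Lambda_{U_j}}z_{k_j}}>\delta/2.
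\]
Take $f_j$ supported in $S_{k_j} \cap \Lambda_{U_j}$ with $\norm{f_j} \leq 1$ and $f_j(z_{k_j})>\delta/2$. Let $f$ be the pointwise sum of the $f_j$.

We estimate $\norm{f}$ by \eqref{equation dual}. Let $b \in 2^\om$ and $u \in c_{00}(\N)$ be such that $f(\iota_bu) \neq 0$, and let $j$ be the largest index with $f_j(\iota_bu) \neq 0$. Then $b \in U_j$, so $(b \res (j+1),y \res (j+1)) \in T$ for some $y \leq h$. Therefore $\set{\min E_{k_i}}{i \leq j}$ is $b$-admissible, and Lemma \ref{lemma branches}(c) gives
\[
|f(\iota_bu)| \leq \sum_{i \leq j}\norm{E_{k_i}u}_b \leq 2\norm{u}_b.
\]
So $\norm{f} \leq 2$, while $f(z_{k_j})>\delta/2$ for all $j$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma realization}]
Write $X=X_C$. For $F \in \fin{C}$ and $n \in \om$ let $P_{F,n}$ be the projection onto the nodes which have level at most $n$ or lie on a branch in $F$. Its range is reflexive by Lemma \ref{lemma branches}(d). We claim that a set $L \subseteq B_X$ is relatively weakly compact if and only if
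\begin{equation}
\label{equation characterization}
(\forall \ep>0)(\exists F \in \fin{C})(\exists n)(\forall x \in L)\big[\norm{x-P_{F,n}x} \leq \ep\big].
\end{equation}
A set which satisfies \eqref{equation characterization} lies within every $\ep$ of a weakly compact set, so it is relatively weakly compact by Grothendieck's criterion.

For the converse let $L$ be non-empty and weakly compact. For $c \in C$ put $c_{>n}=\set{c \res i}{i>n}$ and
\[
\theta_L(c)=\lim_n\,\sup_{x \in L}\norm{P_{c_{>n}}x}.
\]
For each $\delta>0$ the set $\set{c \in C}{\theta_L(c)>\delta}$ is finite. Otherwise it contains points $c^k$ for which there are $n_k \geq k$ such that the cylinders $[c^k \res n_k]$ are pairwise disjoint. Put $S_k=c^k_{>n_k}$ and choose $x_k \in L$ with $\norm{P_{S_k}x_k}>\delta$. Every branch meets at most one $S_k$, so this contradicts Lemma \ref{lemma concentration}.

Now put $F_k=\set{c \in C}{\theta_L(c)>2^{-k}}$. Let $x_k \in L$ be arbitrary and $z_k=x_k-P_{F_k,k}x_k$. If $c \in C$ and $\theta_L(c)>0$, then $P_cz_k=0$ for large $k$. If $\theta_L(c)=0$, then $\norm{P_cz_k} \leq \norm{P_{c_{>k}}x_k} \to 0$. Lemma \ref{lemma concentration} gives $\norm{z_k} \to 0$. As the $x_k$ were arbitrary, \eqref{equation characterization} follows.

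Consider the map which sends $(G_m,n_m)_m \in (\fin{C} \times \om)^\om$ to the closed convex set
\[
\set{x \in B_X}{\norm{x-P_{G_m,n_m}x} \leq 2^{-m} \text{ for all } m}.
\]
It is monotone, and by the claim it takes values in $\K(B_X)$ and has cofinal range. Since $\fin{C} \times \om$ has cardinality $\kappa$, we get $\K(B_X) \leq_T \F_\kappa$.

For $c \in C$ the set $L_c=B_X \cap P_c[X]$ is weakly compact, and $L_c \subseteq L$ implies $\theta_L(c) \geq 1$. So $(L_c)_{c \in C}$ is strongly unbounded and $\fin{\kappa} \leq_T \K(B_X)$. By Lemma \ref{lemma ideal}, $\F_\kappa \leq_T \K(B_X)^\om \equiv_T \K(B_X)$.
\end{proof}

We return to an arbitrary separable space $X$ and its families $\J$ and $\I_m$. By interleaving coordinates we identify each $x \in 2^\om$ with a pair $(A_x,B_x)$ of subsets of $\om$. Let $<$ be the lexicographic order of $2^\om$, which is the order it has as the ternary Cantor set in $\R$. For $\prec$ equal to $<$ or to $>$, define an open graph $G_\prec$ on $2^\om$ by declaring that
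\[
\text{two points } x \prec y \text{ are joined} \iff A_y \cap B_x \neq \emptyset.
\]
For $\ca{H} \subseteq \J$ and $m \in \om$ put
\[
V_m(\ca{H})=\set{x \in 2^\om}{A_x \in \ca{H},\ B_x \in \I_m,\ A_x \cap B_x=\emptyset}.
\]

\begin{lemma}
\label{lemma graphs}
\mbox{}
\begin{enumerate}
\item[(a)] If both $G_<$ and $G_>$ are countably chromatic on every $V_m(\ca{H})$, then $\ca{H}$ is countably separated.
\item[(b)] Let $Y \subseteq V_m(\J)$ be a set whose closure in $2^\om$ is a $G_\prec$-clique. Let $Y_0 \subseteq Y$, and let $g:Y_0 \to Y$ be strictly decreasing. Then $(A_x \cup A_{g(x)})_{x \in Y_0}$ is strongly unbounded in $\J$.
\item[(c)] If some $V_m(\J)$ contains a perfect $G_\prec$-clique, then $\K(B_X) \equiv_T \fin{\cont}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A common refinement covers $V_m(\ca{H})$ by countably many subsets $W$ such that $A_y \cap B_x=\emptyset$ for all $x,y \in W$. Put $D_W=\bigcup_{y \in W}A_y$. If $A \in \ca{H}$ and $B \in \I_m$, then the pair $(A,B \setminus A)$ lies in some $W$. Then $A \subseteq D_W$, and $B \cap D_W \subseteq B \cap A$ is finite by Lemma \ref{lemma coanalytic}.

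(b) Every infinite subset of $Y_0$ contains a strictly monotone sequence $(x_n)$. One of the sequences $(x_n)$ and $(g(x_n))$ is strictly $\prec$-decreasing. Call it $(y_n)$ and let $y$ be its limit. Then $B_y \in \I_m$ and $A_y \cap B_y=\emptyset$, since these conditions are closed. As $y \prec y_n$ and $\overline{Y}$ is a clique, $A_{y_n} \cap B_y \neq \emptyset$ for all $n$. Since $A_{y_n} \to A_y$, the minima of these intersections tend to infinity. So $\bigcup_n A_{y_n}$ meets $B_y$ in an infinite set and does not belong to $\J$.

(c) A perfect subset of $2^\om$ is order isomorphic to $2^\om$, so it admits a strictly decreasing bijection onto itself. Apply (b) and Lemma \ref{lemma ideal}.
\end{proof}

The next lemma is where the complexity of weak compactness takes over from determinacy.

\begin{lemma}
\label{lemma upper bound}
If no $V_m(\J)$ contains a perfect clique of $G_<$ or of $G_>$, then $\J \leq_T \F_{\om_1}$.
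\end{lemma}

\begin{proof}
By Lemma \ref{lemma coanalytic} we can write $\J=\bigcup_{\alpha<\om_1}\J_\alpha$ with each $\J_\alpha$ Borel. The sets $V_m(\J_\alpha)$ are Borel. So by Theorem \ref{theorem Feng} and Lemma \ref{lemma graphs}(a), each $\J_\alpha$ is separated by a countable family $\ca{D}_\alpha$. Put $\ca{D}=\bigcup_\alpha\ca{D}_\alpha$.

Let $\ca{S}$ be the set of all sequences $(D_k) \in (2^\om)^\om$ such that for every $B \in \I$ some $B \cap D_k$ is finite. This set is coanalytic, so it is the projection of a closed set $M \subseteq (2^\om)^\om \times \om_1^\om$. For $A \in \J$ choose $\alpha$ with $A \in \J_\alpha$, and let $(D^A_k)_k$ list, possibly with repetitions, the members of $\ca{D}_\alpha$ which contain $A$. This sequence is in $\ca{S}$. Choose $\rho^A \in \om_1^\om$ with $((D^A_k)_k,\rho^A) \in M$, and define
\[
\Phi:\J \to (\fin{\ca{D} \times \om_1})^\om, \qquad \Phi(A)=\big(\{(D^A_k,\rho^A(k))\}\big)_{k \in \om}.
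\]
Since $|\ca{D} \times \om_1|=\aleph_1$, it is enough to show that $\Phi$ is a Tukey map.

Suppose that $\Phi[\ca{A}]$ is bounded but $\bigcup\ca{A} \notin \J$. Then $\bigcup\ca{A}$ contains an infinite set $B=\{n_0<n_1<\dots\} \in \I$. Choose $A_i \in \ca{A}$ with $n_i \in A_i$. For each $k$ the pair $(D_k^{A_i},\rho^{A_i}(k))$ takes only finitely many values as $i$ varies. After replacing $B$ by an infinite subset, we may assume that for each $k$ this pair is eventually constant, with value $(D_k,\rho(k))$. Since $M$ is closed, $(D_k) \in \ca{S}$. But for each $k$ we have $n_i \in A_i \subseteq D_k$ for all large $i$. So every $B \cap D_k$ is infinite, a contradiction.
\end{proof}

\begin{lemma}
\label{lemma OCA}
Assume \OCA\ and \MA. If $\J$ is not countably separated, then it has a strongly unbounded family of size $\aleph_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma graphs}(a) and \OCA, some $V_m(\J)$ contains a $G_\prec$-clique $Z$ of size $\aleph_1$. We obtain the hypotheses of Lemma \ref{lemma graphs}(b) by two standard applications of the axioms, cf.\ \cite{To1}.

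First we find an uncountable $Y \subseteq Z$ whose closure is a clique. Let $\mathbb{P}$ consist of the pairs $(n,F)$, where $F \subseteq Z$ is finite and non-empty and, for distinct $x,y \in F$, every point of $[x \res n]$ is joined to every point of $[y \res n]$. In particular these cylinders are distinct. Write $F \res n=\set{x \res n}{x \in F}$, and put
\[
(n',F') \leq (n,F) \iff n' \geq n, \quad F' \supseteq F, \quad F' \res n=F \res n.
\]
If two conditions $(n,F)$ and $(n,F')$ satisfy $F \res n=F' \res n$, then $(n',F \cup F')$ extends both for large $n'$, because $Z$ is a clique and the graph is open. So $\mathbb{P}$ is ccc.

Under \MA, every uncountable subset of a ccc poset meets some filter in an uncountable set. Take a filter $\ca{G}$ which contains $(0,\{x\})$ for uncountably many $x$, and let $Y$ be the union of the second coordinates of its members. For each $(n,F) \in \ca{G}$ we have $\overline{Y} \subseteq \bigcup_{x \in F}[x \res n]$. The numbers $n$ which occur in $\ca{G}$ are unbounded, since $Y$ is infinite. Thus any two distinct points of $\overline{Y}$ lie in different cylinders of some condition, and so they are joined.

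Next consider the open graph on $Y \times Y$ in which $(x,y)$ and $(x',y')$, with $x<x'$, are joined when $y>y'$. Let $W \subseteq Y \times Y$ contain no edge. The vertical sections of $W$ with at least two points span real intervals with disjoint non-empty interiors, so there are only countably many such sections. If countably many such sets $W$ covered $Y \times Y$, there would be $x \in Y$ at which each of them has at most one point, and $Y$ would be countable. So by \OCA\ the graph has an uncountable clique. This clique is a strictly decreasing function $g:Y_0 \to Y$ with $Y_0 \subseteq Y$ uncountable, and Lemma \ref{lemma graphs}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem main}]
Assertion (1) is Lemma \ref{lemma realization} with $\kappa=\aleph_1$. Assertion (2) follows from Lemmas \ref{lemma graphs}(c), \ref{lemma upper bound} and \ref{lemma ideal}.

For (3), the sets $V_m(\J)$ are coanalytic by Lemma \ref{lemma coanalytic}. By Theorem \ref{theorem Feng}, either one of them contains a perfect clique of $G_<$ or $G_>$, or both graphs are countably chromatic on all of them. In the first case $\K(B_X) \equiv_T \fin{\cont}$. In the second case Lemmas \ref{lemma graphs}(a) and \ref{lemma separated} apply.

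For (4), by Lemma \ref{lemma separated} we may assume that $\J$ is not countably separated. Then $\fin{\om_1} \leq_T \K(B_X)$ by Lemma \ref{lemma OCA}, and so $\F_{\om_1} \leq_T \K(B_X)$ by Lemma \ref{lemma ideal}. Now apply (2).
\end{proof}

\begin{corollary}
\label{corollary main}
\mbox{}
\begin{enumerate}
\item[(a)] If \CH\ fails, then \TC\ is equivalent to \PSP. The theory $\ZFC+\TC+\neg\CH$ is equiconsistent with the existence of an inaccessible cardinal.
\item[(b)] If \ZFC\ is consistent, then \TC\ is independent of \ZFC.
\item[(c)] For every separable Banach space $X$, the cofinality of $\K(B_X)$ is $1$, the dominating number $\mathfrak{d}$, or $\cont$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The equivalence follows from parts (1) and (3) of Theorem \ref{theorem main} and from Lemma \ref{lemma new type}. If \PSP\ holds, then $\om_1$ is inaccessible in $L$. Conversely, L\'evy collapse an inaccessible cardinal of $L$ to $\om_1$ and then add $\aleph_2$ Cohen reals. Every real of this model lies in an extension of $L$ by a forcing smaller than the inaccessible. So \PSP\ holds there, and \CH\ fails.

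(b) After adding $\aleph_2$ Cohen reals to $L$, both \PSP\ and \CH\ fail, and hence so does \TC.

For the other direction start with a model of $\OCA+\MA$, which is consistent relative to \ZFC\ by \cite{To1}. Collapse $\cont$ to $\om_1$ with countable conditions. The extension satisfies \CH\ and has no new countable sequences of ground model elements. A separable Banach space in the extension, with its sequence $(d_n)$, is coded by a real of the ground model. By Lemma \ref{lemma coanalytic}, the families $\I$ and $\J$ are the same in the two models.

If $\J$ is countably separated in the ground model, it remains so, and Lemma \ref{lemma separated} applies in the extension. Otherwise Lemma \ref{lemma OCA} gives a strongly unbounded family of size $\aleph_1$. It remains strongly unbounded, because $\J$ has no new members. Since $\cont=\aleph_1$ in the extension, $\K(B_X) \equiv_T \fin{\cont}$ there.

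(c) Cofinality is monotone with respect to $\leq_T$. The order $\F_{\om_1}$ is the union of the orders $(\fin{\alpha})^\om$ for $\om \leq \alpha<\om_1$, each of which has cofinality $\mathfrak{d}$. So its cofinality is at most $\aleph_1 \cdot \mathfrak{d}=\mathfrak{d}$. Now use Theorem \ref{theorem main}(2) and the last assertion of Lemma \ref{lemma ideal}.
\end{proof}

\begin{remark}
The axioms $\OCA+\MA$ can be forced over $L$ without collapsing $\om_1$, cf.\ \cite{To1}. In the resulting model both \PSP\ and \CH\ fail. So the five types in Theorem \ref{theorem main}(4) are distinct there, and each of them is realized by a separable Banach space.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} S.~A. Argyros and I. Deliyanni, \emph{Examples of asymptotic $\ell_1$ Banach spaces}, Trans. Amer. Math. Soc. \textbf{349} (1997), 973--995.

\bibitem{APR} A. Avil\'es, G. Plebanek and J. Rodr\'{\i}guez, \emph{Tukey classification of some ideals on $\omega$ and the lattices of weakly compact sets in Banach spaces}, Adv. Math. \textbf{310} (2017), 696--758.

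\bibitem{Fe} Q. Feng, \emph{Homogeneity for open partitions of pairs of reals}, Trans. Amer. Math. Soc. \textbf{339} (1993), 659--684.

\bibitem{Fr} D.~H. Fremlin, \emph{Families of compact sets and Tukey's ordering}, Atti Sem. Mat. Fis. Univ. Modena \textbf{39} (1991), 29--50.

\bibitem{Gr} V. Gregoriades, \emph{Choice free fixed point property in separable Banach spaces}, Proc. Amer. Math. Soc. \textbf{143} (2015), 2143--2157.

\bibitem{Ja} R.~C. James, \emph{Weak compactness and reflexivity}, Israel J. Math. \textbf{2} (1964), 101--119.

\bibitem{Je} T. Jech, \emph{Set theory}, third edition, Springer, 2003.

\bibitem{Ke} A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{Ku} O. Kurka, \emph{Tsirelson-like spaces and complexity of classes of Banach spaces}, Rev. R. Acad. Cienc. Exactas F\'{\i}s. Nat. Ser. A Mat. \textbf{112} (2018), 1101--1123.

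\bibitem{To1} S. Todorcevic, \emph{Partition problems in topology}, Contemporary Mathematics 84, Amer. Math. Soc., 1989.

\bibitem{To2} S. Todorcevic, \emph{Analytic gaps}, Fund. Math. \textbf{150} (1996), 55--66.

\end{thebibliography}

\end{document}
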